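\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand*{\defterm}[1]{\emph{#1}}
\newcommand*{\nset}{\mathbb{N}}
\newcommand*{\zset}{\mathbb{Z}}
\newcommand*{\qset}{\mathbb{Q}}
\newcommand*{\mat}[2]{\mathrm{M}_{#1}(#2)}
\newcommand*{\wt}{\mathrm{wt}}
\newcommand*{\ida}{\mathfrak{a}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Burnside Problem over Commutative Semirings]{The Burnside Problem for Matrices over Commutative Semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that every finitely generated periodic semigroup of matrices over an arbitrary commutative semiring is
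  finite. This extends the theorems of McNaughton and Zalcstein and of Straubing for fields and commutative rings, and
  those of Simon, Mascle and Gaubert for the tropical semiring and its relatives. The proof regards the matrix entries
  as formal counters, separates the content of a path from a finite amount of information about its label, and
  proceeds by induction on the number of independent counters.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The Burnside problem for a class of semigroups asks whether its finitely generated periodic members are finite. The
answer is negative for the class of all semigroups \cite{morse_hedlund}, but positive for several classes of matrix
semigroups. Schur proved this for groups of complex matrices \cite{schur}, McNaughton and Zalcstein for semigroups of
matrices over a field \cite{mcnaughton_zalcstein}, and Straubing for matrices over a commutative ring, and more
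generally over a ring with a polynomial identity \cite{straubing_burnside}. Effective versions, which decide whether a
matrix semigroup is finite, are due to Jacob \cite{jacob} and to Mandel and Simon \cite{mandel_simon}.

A second line of work concerns semirings in which subtraction is impossible. Simon gave a positive answer for the
tropical semiring $(\nset_0 \cup \{\infty\}, \min, +)$, and used it to decide the finite power property of rational
languages \cite{simon}. Mascle treated the semiring $(\nset_0 \cup \{-\infty\}, \max, +)$ and the semiring of rational
languages on one letter \cite{mascle}, and Gaubert treated $(\mathbb{R} \cup \{-\infty\}, \max, +)$ \cite{gaubert}. The
arguments for rings depend on subtraction, while those in the second group depend on the particular semiring, typically
on its total order.

These results leave the question of whether commutativity of the semiring is enough by itself. To the best of our
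knowledge this has remained open, even for idempotent semirings. An obstacle is that there is no Hilbert basis theorem
for congruences on commutative semirings, so that a finitely generated commutative semiring cannot be assumed to
resemble any of the familiar ones. In this paper we answer the question: \emph{a finitely generated periodic semigroup
of matrices over any commutative semiring is finite} (Theorem~\ref{thm:main}). No order, cancellation or chain
condition is assumed.

Our proof has some resemblance to the method by which Cain, Johnson, Kambites and Malheiro \cite{cjkm} represent plactic-like
monoids over all commutative semirings containing an element $\alpha$ of infinite order. Their representations are
insensitive to the arithmetic of the semiring, since the powers of $\alpha$ serve only to count events along a path in
a finite graph. What is not counted is recorded by finite monoids, one of which detects scattered subwords, and the
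triangular shape of the matrices bounds the number of times that a path can change state. They use this division into
content and finite data to construct representations and to study identities. We impose a similar division on an arbitrary matrix
semigroup. Each entry of a generator becomes a counter, so that the weight of a path depends only on its content, and
the semiring survives only as an unknown congruence. We show that paths which are far from the boundary of the cone of
possible contents may be discarded. What remains is a triangular representation of bounded chain length whose diagonal
blocks have fewer independent counters, and we analyse it with a finite monoid of marked scattered subwords.

Two further ingredients come from earlier work on the Burnside problem. We make constant use of Brown's theorem on
locally finite semigroups \cite{brown}, as Simon did, and the use of critical states in Lemma~\ref{lem:idempotent} is
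modelled on the tropical arguments of \cite{simon,gaubert}. We also use Straubing's theorem for rings, which is
therefore an input to our proof.

Section~\ref{sec:prelim} collects the background and introduces counter representations. Section~\ref{sec:ideals} gives
a condition under which an ideal may be discarded without affecting finiteness. Section~\ref{sec:chain} concerns
representations of bounded chain length, and Section~\ref{sec:full} concerns representations with no zero entries.
Section~\ref{sec:main} completes the induction and gives some consequences.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Words and semigroups}

The sets of positive and of non-negative integers are denoted by $\nset$ and $\nset_0$. Throughout, $X$ is a finite
alphabet, and $X^+$ and $X^*$ are the free semigroup and free monoid on $X$. A semigroup is \defterm{periodic} if each
element has an idempotent power, and \defterm{locally finite} if its finitely generated subsemigroups are finite. We
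shall use the standard fact that a congruence of finite index on $X^+$ is generated by finitely many pairs.

Let $h$ be a congruence on $X^+$. A \defterm{block} for $h$ is a finite non-empty set $Y$ contained in a single
$h$-class that is idempotent in $X^+/h$. All the words of the subsemigroup $Y^+$ generated by $Y$ then lie in that class.

\begin{lemma}
  \label{lem:brown}
  Let $\mu : X^+ \to T$ be a semigroup morphism and $h$ a congruence of finite index on $X^+$. If $\mu(Y^+)$ is finite
  for every block $Y$ for $h$, then $\mu(X^+)$ is finite.
\end{lemma}

\begin{proof}
  Brown's theorem \cite{brown} states that a semigroup is locally finite if it has a morphism to a locally finite
  semigroup under which the preimage of each idempotent is locally finite. Apply it to the image of $X^+$ in
  $T \times (X^+/h)$ and the second projection.
\end{proof}

The next result is due to Straubing \cite{straubing_burnside}. We recall the argument in the form we need.

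\begin{lemma}
  \label{lem:pi}
  Let $A$ be a ring, not necessarily unital, satisfying a multilinear polynomial identity with integer coefficients,
  one of which is $1$. Then every finitely generated periodic multiplicative subsemigroup $T$ of $A$ is finite.
\end{lemma}

\begin{proof}
  We may assume that $T$ generates $A$. By Shirshov's height theorem \cite[Chapter~5]{zsss}, there are a finite set
  $F \subseteq T$ and a bound $H$ such that $A$ is additively spanned by the products of at most $H$ powers of elements
  of $F$. As $T$ is periodic, the additive group of $A$ is finitely generated. Its torsion subgroup $A_0$ is thus a finite
  ideal, and $A/A_0$ embeds in a ring of integer matrices. The image of $T$ in $A/A_0$ is finite by
  \cite{mcnaughton_zalcstein}, and so $T$ is finite.
\end{proof}

\subsection{Matrices over semirings}

A \defterm{semiring} is a commutative monoid under $+$ and a monoid under multiplication, in which multiplication
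distributes over addition and $0$ is absorbing. It is \defterm{idempotent} if $a + a = a$ for all $a$. Let $\Gamma$ be
an abelian group, written multiplicatively, and let $V$ be a finite set. We work in the semiring
$\mat{V}{\nset_0[\Gamma]}$ of $V \times V$ matrices over the group semiring, with identity $I$ and matrix units
$e_{pq}$. We write $f \leq f'$ if every coefficient of $f' - f$ is non-negative.

Let $\Lambda$ be a set of such matrices that contains $0$ and is closed under sums and products. A \defterm{congruence}
on $\Lambda$ is an equivalence relation $\sim$ compatible with both operations. We write
\[
  f \lesssim f' \iff f + g \sim f' \text{ for some } g \in \Lambda.
\]
This is a preorder compatible with both operations. A morphism $M : X^+ \to \Lambda$ is \defterm{periodic} (respectively,
\defterm{finite}) \defterm{modulo $\sim$} if the image of $M(X^+)$ in $\Lambda/{\sim}$ is periodic (respectively, finite).

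An \defterm{ideal} of $\Lambda$ is a subset $\ida$ that contains $0$, is closed under sums, and satisfies
$\Lambda\ida \cup \ida\Lambda \subseteq \ida$. It gives rise to two congruences containing $\sim$:
\begin{align*}
  f \sim_{\ida} f' &\iff f + g \sim f' + g \text{ for some } g \in \ida, \\
  f \sim^{\ida} f' &\iff f + g \sim f' + g' \text{ for some } g, g' \in \ida.
\end{align*}
The first makes the elements of $\ida$ additively cancellable. The second, which is the congruence of Bourne
\cite{bourne}, makes them zero.

\subsection{Counter representations}

A \defterm{counter representation} is a morphism $M : X^+ \to \mat{V}{\nset_0[\Gamma]}$, where $\Gamma$ is any abelian
group; we put $M(w) = I$ when $w$ is empty. The representations of patience sorting monoids in \cite[\S~7]{cjkm} are
of this form, with $\Gamma$ generated by $\alpha$ and with one term in each row.

We call the elements of $V$ \defterm{states}. For $x \in X$, write $M(x)$ as a sum of terms $\gamma e_{pq}$ with
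$\gamma \in \Gamma$, repeating terms according to their coefficients. Each term is an \defterm{edge} from $p$ to $q$
with \defterm{label} $x$ and \defterm{weight} $\gamma$. Repeated terms count as different edges. A path $\pi$ from $p$
to $q$ has a label in $X^*$, a weight $\wt(\pi)$ equal to the product of the weights of its edges, and a
\defterm{path matrix} $[\pi] = \wt(\pi)e_{pq}$. There is an empty path at each state. Thus $M(w)$ is the sum of $[\pi]$
over all paths $\pi$ labelled $w$, and $[\sigma][\tau]$ is either $[\sigma\tau]$ or $0$.

Let $\Lambda(M)$ be the semiring of all finite sums of path matrices. Note that if $f \leq f'$ and $f' \in \Lambda(M)$,
then $f$ and $f' - f$ lie in $\Lambda(M)$, so that $f \lesssim f'$ for every congruence. We say that $M$ is
\defterm{tame} if, for every congruence $\sim$ on $\Lambda(M)$,
\[
  M \text{ is periodic modulo } {\sim} \implies M \text{ is finite modulo } {\sim}.
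\]
Our aim is to show that every counter representation is tame.

A \defterm{cycle} is a non-empty closed path that repeats no state other than its base. Let $C(M)$ be the submonoid of
$\Gamma$ generated by the weights of the finitely many cycles. It contains the weight of every closed path. By erasing
cycles, any path matrix can be written as
\begin{equation}
  \label{eq:erase}
  [\pi] = \gamma[\pi_0], \quad \text{where $\gamma \in C(M)$ and $\pi_0$ repeats no state.}
\end{equation}
The \defterm{rank} of $M$ is the torsion-free rank of the group generated by $C(M)$.

We call $M$ \defterm{full} if no entry of any $M(x)$ is zero. In this case there is a closed path through all the
states; we call its weight $t$ a \defterm{tour weight}. Cycles can be inserted into such a path, and it can be based
anywhere. Hence
\begin{equation}
  \label{eq:tour}
  t\gamma[\pi] \text{ is a path matrix for every $\gamma \in C(M)$ and every path $\pi$.}
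\end{equation}

For a finite non-empty set $Y \subseteq X^+$, the \defterm{restriction} $M_Y$ is the counter representation with
alphabet $Y$ given by $y \mapsto M(y)$. Its edges labelled $y$ are the paths of $M$ labelled $y$. Thus
$\Lambda(M_Y) \subseteq \Lambda(M)$, the rank of $M_Y$ is at most that of $M$, and $M_Y$ is full if $M$ is. A
congruence on $\Lambda(M)$ will be restricted to $\Lambda(M_Y)$ without comment.

\subsection{Degrees}

A \defterm{degree function} $d$ on $M$ assigns an element of $\nset_0$ to each edge, and is extended additively to
paths. It is then also a degree function on each $M_Y$. The \defterm{degree-zero part} of $M$ is the counter
representation obtained by deleting all edges of positive degree.

Given a tuple $\mathbf{d} = (d_1, \ldots, d_k)$ of degree functions and $\mathbf{n} \in \nset_0^k$, let
$\ida_{\mathbf{n}}(M)$ be the ideal of $\Lambda(M)$ consisting of the sums of matrices $[\sigma]$, where $\sigma$ is a
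non-empty path with $\mathbf{d}(\sigma) \geq \mathbf{n}$ in every coordinate. We allow $k = 0$.

\begin{lemma}
  \label{lem:degree}
  Let $\delta : \Gamma \to (\qset,+)$ be a morphism that is non-negative on $C(M)$. Then there are a degree function
  $d$ and $\lambda \in \nset$ such that $d(\pi) = \lambda\delta(\wt(\pi))$ for every closed path $\pi$.
\end{lemma}

\begin{proof}
  By \eqref{eq:erase}, the values $\delta(\wt(\pi))$ on the paths ending at a state $q$ have a minimum $b_q$. For an
  edge of weight $\gamma$ from $p$ to $q$, the number $\delta(\gamma) + b_p - b_q$ is non-negative. Multiply these
  numbers by a common denominator $\lambda$.
\end{proof}

The next lemma is a version of the familiar fact that an affine semigroup contains all lattice points sufficiently deep
in its cone.

\begin{lemma}
  \label{lem:cone}
  Let $M$ be full and of rank $r$. There is a tuple $\mathbf{d} = (d_1, \ldots, d_k)$ of degree functions such that:
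  \begin{enumerate}
  \item for each $j$, the weights of the closed paths $\pi$ with $d_j(\pi) = 0$ generate a group of torsion-free rank
    less than $r$; and
  \item for each $b \in C(M)$ there is $\mathbf{n} \in \nset_0^k$ such that, whenever
    $\mathbf{d}(\sigma) \geq \mathbf{n}$, we have $[\sigma] = b[\sigma']$ for some path $\sigma'$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $G$ be the group generated by $C = C(M)$, and let $m_1, \ldots, m_c$ be the weights of the cycles. The cone spanned
  by the $m_i$ in $G \otimes \qset$ is finitely generated, so it is defined by inequalities
  $\delta_1 \geq 0, \ldots, \delta_k \geq 0$, where the $\delta_j$ are non-zero linear forms on $G \otimes \qset$.
  Extend them to $\Gamma \otimes \qset$, and obtain $d_j$ from $\delta_j$ by Lemma~\ref{lem:degree}. Then (1) holds.

  Let $F$ be the set of elements of $G$ whose images in $G \otimes \qset$ are linear combinations of the $m_i$ with
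  coefficients in $[0,1]$. This set is finite, so $\beta F \subseteq C$ for some $\beta \in C$. By taking integer parts
  of coefficients, we see that any element of $G$ on which all the $\delta_j$ are non-negative lies in $FC$. Let $t$ be a
  tour weight, and write $[\sigma] = \gamma[\sigma_0]$ as in \eqref{eq:erase}. There are finitely many possibilities for
  $\sigma_0$. So if every $d_j(\sigma)$ is large enough, then $\delta_j(\gamma) \geq \delta_j(bt\beta)$ for all $j$, and
  hence $\gamma \in bt\beta FC \subseteq btC$. Now (2) follows from \eqref{eq:tour}.
\end{proof}

\section{Discarding an ideal}
\label{sec:ideals}

We wish to pass from finiteness modulo $\sim^{\ida}$ to finiteness modulo $\sim$. This is done in two steps, by way of
$\sim_{\ida}$.

\subsection{Constructing a ring}

The first step needs no hypothesis on the ideal.

\begin{proposition}
  \label{prop:ring}
  Let $\Lambda \subseteq \mat{V}{\nset_0[\Gamma]}$ contain $0$ and be closed under sums and products. Let $\sim$ be a
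  congruence on $\Lambda$ and $\ida$ an ideal. If $M : X^+ \to \Lambda$ is periodic modulo $\sim$ and finite modulo
  $\sim^{\ida}$, then it is finite modulo $\sim_{\ida}$.
\end{proposition}

\begin{proof}
  The set of differences $f - g$ with $f \in \Lambda$ and $g \in \ida$ is closed under sums and products in
  $\mat{V}{\zset[\Gamma]}$. Identify $f - g$ with $f' - g'$ when $f + g' \sim_{\ida} f' + g$. Since the elements of $\ida$
  are cancellable modulo $\sim_{\ida}$, this is a well-defined congruence, and its restriction to $\Lambda$ is
  $\sim_{\ida}$. Let $Q$ be the quotient and $G$ the image of $\ida - \ida$ in $Q$. Then $G$ is both an ideal of $Q$ and a
  ring. It is a homomorphic image of a subring of $\mat{V}{\zset[\Gamma]}$, so by the Amitsur--Levitzki theorem
  \cite{rowen} it satisfies the standard identity $s_{2|V|} = 0$.

  By Lemma~\ref{lem:brown}, we may assume that $M(X^+)$ lies in a single $\sim^{\ida}$-class. Its image $T$ in $Q$ is
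  periodic, and so contains an idempotent $E$. Then $T \subseteq E + G$. Consider the additive subgroup
  $G_0 = \{g \in G : E + g = E\}$, and let $g \in G_0$ and $g' \in G$. Multiplying $E + g = E$ by $E$ on either side
  shows that $Eg, gE \in G_0$. Multiplying it by $g'$ gives $Eg' + gg' = Eg'$; as $Eg'$ lies in the additive group $G$, we
  get $gg' = 0$. Similarly $g'g = 0$. Hence
  \[
    (k,g)(k',g') = (kk',\; kEg' + k'gE + gg')
  \]
  defines an associative ring structure on $A = \zset \times (G/G_0)$, and $E + g \mapsto (1, g + G_0)$ is a well-defined
  injective multiplicative morphism from $E + G$ to $A$. All commutators of $A$ lie in $G/G_0$, so $A$ satisfies the
  identity obtained by substituting commutators of distinct variables into $s_{2|V|}$. By Lemma~\ref{lem:pi}, $T$ is finite.
\end{proof}

\subsection{Reservoirs}

An equation $f + g \sim f' + g$ lets us replace $f$ by $f'$ in any sum that also contains $g$. The following definition
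ensures that the matrix of a long word has enough such summands to spare.

Let $M$ be a counter representation, $\sim$ a congruence on $\Lambda(M)$, and $\ida = \ida_{\mathbf{n}}(M)$ for some
$\mathbf{d}$ and $\mathbf{n}$. A \defterm{reservoir} for $\ida$ is a choice of matrices $B(x) \leq M(x)$, for $x \in X$,
such that for all $x \in X$ and $z, z' \in X^+$:
\begin{enumerate}
\item[(R1)] $B(x)M(z) \sim B(x)M(z')$; and
\item[(R2)] $[\sigma]M(z) \lesssim B(x)M(z)$ for every non-empty path $\sigma$ with
  $\mathbf{d}(\sigma) \geq \mathbf{n}$.
\end{enumerate}

\begin{proposition}
  \label{prop:reservoir}
  Suppose that $\ida$ has a reservoir. If $M$ is periodic modulo $\sim$ and finite modulo $\sim^{\ida}$, then it is
  finite modulo $\sim$.
\end{proposition}

\begin{proof}
  Let $u, u' \in X^+$ satisfy $M(u) + g \sim M(u') + g$, where $g = [\sigma_1] + \cdots + [\sigma_\ell]$ and the
  $\sigma_i$ are non-empty paths with $\mathbf{d}(\sigma_i) \geq \mathbf{n}$. We claim that
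  \begin{equation}
    \label{eq:replace}
    M(wuz) \sim M(wu'z) \quad \text{for all $z \in X^+$ and all $w = x_1 \cdots x_m$ with $m \geq \ell$.}
  \end{equation}
  Put $F(x) = M(x) - B(x)$, and let $F_i = F(x_1) \cdots F(x_i)$, with $F_0 = I$. Then
  \[
    M(w) = F_m + \sum_{i=1}^{m} F_{i-1}B(x_i)M(x_{i+1} \cdots x_m).
  \]
  So, by (R1),
  \begin{equation}
    \label{eq:split}
    M(wuz) \sim R + F_m M(uz), \quad \text{where } R = \sum_{i=1}^{m} F_{i-1}B(x_i)M(z),
  \end{equation}
  and the same holds, with the same $R$, when $u$ is replaced by $u'$.

  The matrix $F_m$ is the sum of $[\pi]$ over the paths $\pi$ labelled $w$ that use only edges from the matrices $F(x)$.
  Fix such a path. For $i \leq \ell$, write $\pi = \pi_i\pi_i'$, where $\pi_i$ has $i-1$ edges. The product
  $[\pi_i'][\sigma_i]$ is either zero or the matrix of a path to which (R2) applies. Therefore
  \[
    [\pi]gM(z) = \sum_{i=1}^{\ell} [\pi_i]\,[\pi_i'][\sigma_i]M(z)
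    \lesssim \sum_{i=1}^{\ell} [\pi_i]B(x_i)M(z) \leq R.
  \]
  Thus $R \sim R' + [\pi]gM(z)$ for some $R'$, and
  \begin{align*}
    R + [\pi]M(uz) &\sim R' + [\pi]\bigl(M(u) + g\bigr)M(z) \\
    &\sim R' + [\pi]\bigl(M(u') + g\bigr)M(z) \sim R + [\pi]M(u'z).
  \end{align*}
  Since $R$ is unchanged by this step, we may apply it to each term $[\pi]$ of $F_m$ in turn. Together with
  \eqref{eq:split}, this proves \eqref{eq:replace}.

  By Proposition~\ref{prop:ring}, the congruence $M(u) \sim_{\ida} M(u')$ on $X^+$ has finite index, and so is generated
  by finitely many pairs. Choose $m$ large enough for \eqref{eq:replace} to hold for all of them. For $w$ of length $m$
  and $x \in X$, it follows that the $\sim$-class of $M(wux)$ depends only on $w$, $x$ and the $\sim_{\ida}$-class of
  $M(u)$. All but finitely many words have the form $wux$, so $M$ is finite modulo $\sim$.
\end{proof}

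\section{Representations of bounded chain length}
\label{sec:chain}

Recording the degree of a path along with its current state turns $M$ into a block triangular representation, whose
diagonal blocks are copies of the degree-zero part. If paths of large degree vanish, then only chains of boundedly many
blocks contribute. In this section we show that finiteness then passes from the diagonal blocks to $M$.

\subsection{Constructing a reservoir from marked subwords}

Fix $M$, a congruence $\sim$ on $\Lambda(M)$, and a tuple $\mathbf{d}$ of degree functions. For
$\mathbf{n} \in \nset_0^k$ and $f, f' \in \Lambda(M)$, write $f \equiv_{\mathbf{n}} f'$ if
\[
  [\sigma]f[\tau] \sim [\sigma]f'[\tau] \quad \text{for all paths $\sigma, \tau$ with }
  \mathbf{d}(\sigma) + \mathbf{d}(\tau) \geq \mathbf{n}.
\]
Here $\sigma$ and $\tau$ may be empty. Extending a path does not decrease its degrees, so $\equiv_{\mathbf{n}}$ is a
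congruence, and it contains $\sim$.

\begin{lemma}
  \label{lem:marked}
  Suppose that $M$ is finite modulo $\equiv_{\mathbf{n}}$. Then there is a congruence $h$ of finite index on $X^+$ such
  that $\ida_{\mathbf{n}}(M_Y)$ has a reservoir for every block $Y$ for $h$.
\end{lemma}

\begin{proof}
  Let $\ell$ be the sum of the coordinates of $\mathbf{n}$. For $w \in X^*$, let $\langle w \rangle$ be the
  $\equiv_{\mathbf{n}}$-class of $M(w)$. Associate to $w \in X^+$ the set of all tuples
  \[
    \bigl(\langle w_0 \rangle, x_1, \langle w_1 \rangle, \ldots, x_\nu, \langle w_\nu \rangle\bigr)
    \quad \text{such that } w = w_0x_1w_1 \cdots x_\nu w_\nu,
  \]
  where $0 \leq \nu \leq \ell$, $x_i \in X$ and $w_i \in X^*$. (This is the information recorded by a Sch\"utzenberger
  product \cite{straubing_product}.) There are finitely many such tuples, and the set associated to a product is
  determined by the sets associated to its factors. So having the same set is a congruence $h$ of finite index.

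  Let $Y$ be a block. For $y \in Y$, let $B(y)$ be the sum of $[\sigma]$ over the paths $\sigma$ labelled $y$ with
  $\mathbf{d}(\sigma) \geq \mathbf{n}$. Taking $\nu = 0$ shows that $M(z) \equiv_{\mathbf{n}} M(z')$ for all
  $z, z' \in Y^+$. Since $I$ is the sum of the matrices of the empty paths, (R1) follows.

  Now let $\sigma$ be a path with label $u \in Y^+$ and $\mathbf{d}(\sigma) \geq \mathbf{n}$. Regarding $\sigma$ as a path
  of $M$, we can choose $\nu \leq \ell$ of its edges $\epsilon_1, \ldots, \epsilon_\nu$, listed in order, whose degrees
  already have sum at least $\mathbf{n}$. They determine a factorization $u = u_0x_1u_1 \cdots x_\nu u_\nu$. Since $u$ and
  $y$ are $h$-related, we can write $y = w_0x_1w_1 \cdots x_\nu w_\nu$ with $\langle w_i \rangle = \langle u_i \rangle$
  for all $i$. Then
  \begin{align*}
    [\sigma] &\leq M(u_0)[\epsilon_1]M(u_1) \cdots [\epsilon_\nu]M(u_\nu) \\
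    &\sim M(w_0)[\epsilon_1]M(w_1) \cdots [\epsilon_\nu]M(w_\nu) \leq B(y).
  \end{align*}
  For the middle step, replace one $M(u_i)$ by $M(w_i)$ at a time. The factors to its left and right are sums of
  matrices of paths which between them contain all the chosen edges, so the definition of $\equiv_{\mathbf{n}}$ applies.
  The two products above are at most $M(u)$ and $M(y)$ respectively, so they lie in $\Lambda(M_Y)$. Hence
  $[\sigma] \lesssim B(y)$ in $\Lambda(M_Y)$, which gives (R2).
\end{proof}

\subsection{Finiteness from the diagonal blocks}

\begin{proposition}
  \label{prop:chain}
  Let $\mathbf{d} = (d_1, \ldots, d_k)$ be a tuple of degree functions on $M$. Suppose that, for each $j$ and each
  restriction $M_Y$, the degree-zero part of $M_Y$ with respect to $d_j$ is tame. Let $\sim$ be a congruence modulo
  which $M$ is periodic, and suppose that for some $\mathbf{n}$ we have $g \sim 0$ for all $g \in \ida_{\mathbf{n}}(M)$.
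  Then $M$ is finite modulo $\sim$.
\end{proposition}

\begin{proof}
  We use induction on the sum of the coordinates of $\mathbf{n}$, for all $M$ and $\sim$ at once. If this sum is zero,
  then $M(w) \sim 0$ for all $w \in X^+$. Otherwise, obtain $\mathbf{n}'$ by subtracting $1$ from a non-zero coordinate
  of $\mathbf{n}$, say the $j$th. Let $M^0$ be the degree-zero part of $M$ with respect to $d_j$.

  If $d_j(\pi) > 0$ and $\mathbf{d}(\sigma) + \mathbf{d}(\tau) \geq \mathbf{n}'$, then
  $[\sigma][\pi][\tau] \in \ida_{\mathbf{n}}(M)$. Hence $[\pi] \equiv_{\mathbf{n}'} 0$, and so
  \[
    M(w) \equiv_{\mathbf{n}'} M^0(w) \quad \text{for all } w \in X^+.
  \]
  It follows that $M^0$ is periodic modulo the restriction of $\equiv_{\mathbf{n}'}$ to $\Lambda(M^0)$. As $M^0$ is tame,
  it is finite modulo this congruence. Therefore $M$ is finite modulo $\equiv_{\mathbf{n}'}$.

  Let $h$ be the congruence given by Lemma~\ref{lem:marked} for $\mathbf{n}'$, let $Y$ be a block for $h$, and put
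  $\ida = \ida_{\mathbf{n}'}(M_Y)$. The hypothesis on degree-zero parts is inherited by $M_Y$, and every element of
  $\ida$ is $\sim^{\ida}$-related to $0$. By induction, $M_Y$ is finite modulo $\sim^{\ida}$. Since $\ida$ has a
  reservoir, $M_Y$ is finite modulo $\sim$ by Proposition~\ref{prop:reservoir}. Lemma~\ref{lem:brown} completes the proof.
\end{proof}

\section{Full representations}
\label{sec:full}

Throughout this section we fix $r \in \nset_0$ and assume that
\begin{equation}
  \label{eq:hyp}
  \text{every counter representation of rank less than $r$ is tame.}
\end{equation}
We shall deduce that full representations of rank at most $r$ are tame. We first find a scalar that makes the semigroup
finite, and then show that multiples of this scalar provide a reservoir.

Two paths are \defterm{parallel} if they have the same label, the same start and the same end. Let $L(M)$ be the
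subgroup of $\Gamma$ generated by the ratios of the weights of parallel paths. A non-zero element of $\nset_0[\Gamma]$ is
\defterm{homogeneous} if its support lies in a single coset of $L(M)$. Non-zero entries of the matrices $M(w)$ are
homogeneous, and so are products of homogeneous elements.

\subsection{Constructing a scalar}

Let $M$ be full, of rank at most $r$, and periodic modulo $\sim$. Put $C = C(M)$ and fix a tour weight $t$. Number the
cycles from $1$ to $c$, and let the $i$th have base $p_i$, label $v_i$ and weight $m_i$. Choose $N \in \nset$ with
$M(v_i^N) \sim M(v_i^{2N})$ for all $i$, and put
\[
  a_i = m_i^N, \qquad P_i = M(v_i^N)_{p_ip_i}, \qquad \Pi_0 = t^2P_1 \cdots P_c.
\]
Then $\Pi_0$ is a homogeneous element of $\nset_0[C]$.

Let $\Lambda'$ be the semiring of sums of matrices $\gamma[\pi]$, where $\gamma \in C$ and $\pi$ is a path. By
\eqref{eq:tour}, $tf \in \Lambda(M)$ for all $f \in \Lambda'$. So we may define, for $f, f' \in \Lambda'$,
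\begin{align*}
  f \approx f' &\iff \gamma\Pi_0f \sim \gamma\Pi_0f' \text{ for all } \gamma \in C, \\
  f \preceq f' &\iff \text{there is $k \in \nset$ with } \gamma\Pi_0f \lesssim k\gamma\Pi_0f' \text{ for all }
  \gamma \in C.
\end{align*}
Then $\approx$ is a congruence on $\Lambda'$, and $\preceq$ is a preorder compatible with both operations. Write
$f \asymp f'$ when $f \preceq f'$ and $f' \preceq f$. This is a congruence containing $\approx$, and the quotient
$\Lambda'/{\asymp}$ is an idempotent semiring with natural order induced by $\preceq$. On $\Lambda(M)$ the congruence
$\approx$ contains $\sim$, because $\gamma\Pi_0I \in \Lambda(M)$.

\begin{lemma}
  \label{lem:contract}
  For every $i$ and every $f \in \Lambda'$, we have $a_if \preceq f$.
\end{lemma}

\begin{proof}
  Put $e = e_{p_ip_i}$. Since $a_i$ is a term of $P_i$,
  \[
    a_iP_ie \leq eM(v_i^{2N})e \sim eM(v_i^N)e = P_ie.
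  \]
  Given a state $p$, split a closed path of weight $t$ into a path from $p$ to $p_i$ and a path from $p_i$ to $p$, and
  multiply by their matrices on the left and right. Summing over $p$ gives $ta_iP_iI \lesssim tP_iI$. Now multiply by
  $t\gamma\bigl(\prod_{j \neq i} P_j\bigr)f \in \Lambda(M)$.
\end{proof}

\begin{lemma}
  \label{lem:idempotent}
  The representation $M$ is finite modulo $\asymp$.
\end{lemma}

\begin{proof}
  Let $U$ be the set of those $i$ for which $m_i$ has infinite order. If $U$ is empty, then by \eqref{eq:erase} there are
  only finitely many path matrices, and the result holds because $\Lambda'/{\asymp}$ is idempotent. So assume that $U$ is
  non-empty.

  For $i \in U$, write $f \mathrel{\theta_i} f'$ if $a_i^kf \preceq f'$ and $a_i^kf' \preceq f$ for some $k \in \nset_0$.
  By Lemma~\ref{lem:contract}, this is a congruence containing $\asymp$, and $a_if \mathrel{\theta_i} f$ for all $f$. Let
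  $\overline{M}$ be obtained from $M$ by reducing weights modulo the subgroup generated by $a_i$. The restriction of
  $\theta_i$ to $\Lambda(M)$ contains the kernel of the surjection $\Lambda(M) \to \Lambda(\overline{M})$, and
  $\overline{M}$ has rank less than $r$. By \eqref{eq:hyp}, $M$ is finite modulo $\theta_i$.

  Suppose that $m_i$ is invertible in $C$ for some $i \in U$. Then $a_i^{-1}$ is a product of elements $a_j$, so
  Lemma~\ref{lem:contract} gives $a_if \asymp f$ for all $f$. Thus $\theta_i$ coincides with $\asymp$, and we are done.

  We may therefore assume that no non-empty product of elements $m_i$ with $i \in U$ has finite order. By Gordan's
  theorem of the alternative \cite{schrijver}, there is a morphism $\delta : \Gamma \to \qset$ with $\delta(m_i) > 0$ for
  all $i \in U$. Let $d$ be the corresponding degree function from Lemma~\ref{lem:degree}. A closed path of degree zero
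  has weight of finite order. Moreover, by \eqref{eq:erase}, the paths of degree at most any given bound have only
  finitely many path matrices.

  Let $Z(w)$ be the set of matrices of the paths of degree zero labelled $w$. Relate two words if they have the same set
  $Z(w)$ and their matrices are $\theta_i$-related for all $i \in U$. This is a congruence of finite index. By
  Lemma~\ref{lem:brown}, it suffices to show that $M(Y^+)$ is finite modulo $\asymp$ for each of its blocks $Y$.

  Put $J = \sum_{i \in U} a_i$. Every term of a high power of $J$ contains a high power of some $a_i$. So, by
  Lemma~\ref{lem:contract} and the definition of the $\theta_i$,
  \begin{equation}
    \label{eq:compare}
    \text{for all $u, w \in Y^+$ there is $k$ with } J^kM(u) \preceq M(w).
  \end{equation}
  Choose $v \in Y^+$ such that $E = M(v)$ satisfies $E^2 \asymp E$. We prove two claims.

  \smallskip\noindent\emph{Claim 1. For each $k$ there is $K$ such that $[\pi] \preceq J^kE$ for every path $\pi$ of
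  $M_Y$ with $d(\pi) > K$.}

  Suppose that a path of $M_Y$ has more than $|V|N^c$ edges. After its first edge it visits some state more than $N^c$
  times, and so contains $N^c$ consecutive non-empty closed subpaths. Write the weight of each as a product of the $m_i$.
  Two of the $N^c + 1$ partial sums of the exponent vectors agree modulo $N$. Hence we can delete a non-empty closed
  subpath whose weight is a product of the $a_i$, while keeping the first edge. Repeating this, we obtain
  $[\pi] = \gamma[\pi_1]$, where $\gamma$ is a product of the $a_i$ and $\pi_1$ is a non-empty path of $M_Y$ with at most
  $|V|N^c$ edges.

  There are finitely many possibilities for $\pi_1$. So, by \eqref{eq:compare}, there is a single $k_1$ with
  $J^{k_1}[\pi_1] \preceq E$ for all of them. If $d(\pi)$ is large enough, then $\gamma$ has at least $k + k_1$ factors
  $a_i$ with $i \in U$. By Lemma~\ref{lem:contract}, $[\pi] \preceq J^{k+k_1}[\pi_1] \preceq J^kE$.

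  \smallskip\noindent\emph{Claim 2. There is a single $k_0$ such that $J^{k_0}E \preceq M(w)$ for all $w \in Y^+$.}

  Call a state $p$ \defterm{critical} if $e_{pp} \in Z(w)$ for $w \in Y^+$; this does not depend on $w$. Let $D$ be the
  sum of the $e_{pp}$ with $p$ critical. Then $D \leq I$, and $D \leq M(w)$ for all $w \in Y^+$.

  Given $k$, take $K$ as in Claim~1, and consider a path of degree at most $K$ labelled $v^n$. At most $K$ of its $n$
  segments labelled $v$ have positive degree. If $n$ is large enough, there are $|V|$ consecutive segments of degree zero,
  not including the first or last. Some of these form a closed path of degree zero, based at a state $p$. A power of this
  closed path has weight $1$, so $p$ is critical. The matrix of the whole path is therefore a term of
  $M(v^i)DM(v^{n-i})$ for some $0 < i < n$. Using Claim~1 for the paths of degree greater than $K$, we conclude that
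  \begin{equation}
    \label{eq:critical}
    E \asymp M(v^n) \preceq EDE + J^kE \quad \text{for every } k.
  \end{equation}
  As $Y$ is finite, \eqref{eq:compare} gives $k_2$ with $J^{k_2}E \preceq M(y)$ for all $y \in Y$. Put $k_0 = 2k_2$. The
  claim is clear for $w \in Y$. If $w = yw'y'$, where $y, y' \in Y$ and $w'$ is empty or in $Y^+$, then
  \[
    J^{k_0}EDE \preceq M(y)DM(y') \leq M(w).
  \]
  Also $J^kE \preceq M(w)$ for some $k$, by \eqref{eq:compare}. With this $k$ in \eqref{eq:critical}, we obtain
  $J^{k_0}E \preceq M(w)$, as claimed.

  \smallskip
  Finally, take $K$ as in Claim~1 for $k = k_0$. The two claims show that, for $w \in Y^+$,
  \[
    M(w) \asymp J^{k_0}E + \sum_{\pi} [\pi],
  \]
  where the sum is over the paths labelled $w$ of degree at most $K$. These terms come from a fixed finite set, and
  addition is idempotent modulo $\asymp$. So there are only finitely many possible classes.
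\end{proof}

\begin{proposition}
  \label{prop:scalar}
  Let $M$ be full, of rank at most $r$, and periodic modulo $\sim$. There is a homogeneous $\Pi \in \nset_0[C(M)]$, with
  $\gamma\Pi I \in \Lambda(M)$ for all $\gamma \in C(M)$, such that the congruence
  \begin{equation}
    \label{eq:scalar}
    \bigl\{ (u,w) \in X^+ \times X^+ : \gamma\Pi M(u) \sim \gamma\Pi M(w) \text{ for all } \gamma \in C(M) \bigr\}
  \end{equation}
  has finite index.
\end{proposition}

\begin{proof}
  Write $f \simeq f'$ if $kf \approx kf'$ for some $k \in \nset$. This is a congruence on $\Lambda'$, and we first show
  that $M$ is finite modulo $\simeq$. By Lemmas~\ref{lem:brown} and~\ref{lem:idempotent}, it is enough to consider
  $M(Y^+)$, where $Y$ is a block for the congruence $M(u) \asymp M(w)$.

  Let $\ida$ be the set of finite sums of elements of $M(Y^+)$. Apply Proposition~\ref{prop:ring} with $\Lambda = \ida$ and
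  the congruence $\approx$. Since $\approx^{\ida}$ has just one class, $M(Y^+)$ is finite modulo $\approx_{\ida}$. Suppose
  that $f, f' \in M(Y^+)$ and $f + g \approx f' + g$ with $g \in \ida$. Then $g \preceq f$ and $g \preceq f'$, so for
  some $k$ we have
  \[
    \gamma\Pi_0g \lesssim k\gamma\Pi_0f \quad \text{and} \quad \gamma\Pi_0g \lesssim k\gamma\Pi_0f'
    \quad \text{for all } \gamma \in C.
  \]
  Adding suitable elements to both sides of $\gamma\Pi_0(f + g) \sim \gamma\Pi_0(f' + g)$ now gives
  $f + kf \approx f' + kf$ and $f + kf' \approx f' + kf'$. Using each of these $k$ times, we obtain
  $2kf \approx kf + kf' \approx 2kf'$. Hence $f \simeq f'$, and $M(Y^+)$ is finite modulo $\simeq$.

  The congruence $M(u) \simeq M(w)$ on $X^+$ thus has finite index, and so is generated by finitely many pairs. Choose a
  single $k$ with $kM(u) \approx kM(w)$ for all these pairs, and put $\Pi = k\Pi_0$. Then \eqref{eq:scalar} is a congruence
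  containing them.
\end{proof}

\subsection{Constructing a reservoir from the scalar}

A \defterm{switch} is an ordered pair $(\epsilon, \epsilon')$ of distinct parallel edges, and its \defterm{ratio} is
$\wt(\epsilon')\wt(\epsilon)^{-1}$. We call $M$ \defterm{uniform} if it is full and, for each letter $x$, there is a
switch labelled $x$ and the ratios of the switches labelled $x$ generate $L(M)$. The restriction of a uniform
representation to a subset of its alphabet is again uniform.

\begin{lemma}
  \label{lem:uniform}
  If $M$ is full and $|V| \geq 2$, then there is a congruence of finite index on $X^+$ such that $M_Y$ is uniform for
  each of its blocks $Y$.
\end{lemma}

\begin{proof}
  Relate two words if they have the same first letter, the same last letter and the same set of factors of length $2$.
  If $Y$ is a block, then all words of $Y^+$ have the same non-empty set $\mathcal{F}$ of such factors. In particular each
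  $y \in Y$ has length at least $2$, and so labels a switch of $M_Y$.

  Since $M$ is full, a path labelled $w \in Y^+$ can be transformed into any parallel path by working from left to right
  and changing two consecutive edges at a time. So $L(M_Y)$ is contained in the group generated by the ratios of weights
  of parallel paths with labels in $\mathcal{F}$. Each word of $\mathcal{F}$ is a factor of each $y \in Y$. Using fullness
  to extend both paths in the same way, we see that each such ratio other than $1$ is the ratio of a switch of $M_Y$
  labelled $y$.
\end{proof}

\begin{lemma}
  \label{lem:fill}
  Let $M$ be uniform, and let $\Pi \in \nset_0[C(M)]$ be homogeneous. There is $n \in \nset$ with the following property:
  if $u$ contains every letter at least $n$ times and $p \in V$, then $s\Pi \leq M(u)_{pp}$ for some $s \in C(M)$.
\end{lemma}

\begin{proof}
  Fix $\beta$ in the support of $\Pi$, and a family of cycles whose weights have product $\beta$. By uniformity, there is
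  a finite list of switches, with repetitions allowed, such that each element of the support of $\Pi$ is $\beta$ times the
  product of the ratios of a sublist. Let $k$ be the largest coefficient of $\Pi$. Choose any switch
  $(\epsilon, \epsilon')$, and append to the list $k$ copies of $(\epsilon, \epsilon')$ and $k$ copies of
  $(\epsilon', \epsilon)$.

  Consider the first edges of all the switches in the list, together with all the edges of the chosen cycles, counted with
  repetitions. If $n$ is large enough, we can assign these edges to distinct positions of $u$ carrying the correct
  labels, in such a way that no two of the positions are adjacent and none is first or last. By fullness, some closed
  path $\pi$ based at $p$ and labelled $u$ uses the assigned edges in these positions.

  After removing the edges of the chosen cycles from $\pi$, each state is still entered as often as it is left. The
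  remaining edges therefore decompose into cycles, and $s = \wt(\pi)\beta^{-1}$ lies in $C(M)$. For any $\gamma$ in the
  support of $\Pi$, performing the switches of the appropriate sublist turns $\pi$ into a parallel path of weight
  $s\gamma$. Performing also $i$ of the appended switches of each kind, for $i = 1, \ldots, k$, gives $k$ distinct
  parallel paths of that weight. Hence $s\Pi \leq M(u)_{pp}$.
\end{proof}

\begin{proposition}
  \label{prop:full}
  Under the assumption \eqref{eq:hyp}, every full counter representation of rank at most $r$ is tame.
\end{proposition}

\begin{proof}
  If $|V| = 1$, then $M(X^+)$ is commutative, and a finitely generated periodic commutative semigroup is finite. So, by
  Lemmas~\ref{lem:brown} and~\ref{lem:uniform}, it suffices to treat uniform representations. For these we use induction
  on the size of the alphabet.

  Let $M$ be uniform, of rank at most $r$, and periodic modulo $\sim$. Take $\Pi$ from Proposition~\ref{prop:scalar} and
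  $n$ from Lemma~\ref{lem:fill}. Relate two words if they are related by \eqref{eq:scalar} and, for each letter, the
  numbers of its occurrences in the two words are equal or are both at least $n$. This is a congruence of finite index.
  Let $Y$ be one of its blocks. By Lemma~\ref{lem:brown}, we need only show that $M_Y$ is finite modulo $\sim$.

  Each letter of $X$ either occurs in no word of $Y$ or occurs at least $n$ times in every word of $Y$. If some letter
  does not occur, then the result holds by induction. Otherwise Lemma~\ref{lem:fill} gives elements $s_{y,p} \in C(M)$ such
  that
  \[
    B(y) = \sum_{p \in V} s_{y,p}\Pi e_{pp} \leq M(y) \quad \text{for all } y \in Y.
  \]
  By \eqref{eq:scalar}, these matrices satisfy (R1) for $M_Y$.

  Let $b_{y,p}$ be a term of $s_{y,p}\Pi$. It is the weight of a closed path at $p$ labelled $y$, and so lies in $C(M_Y)$.
  Apply Lemma~\ref{lem:cone} to $M_Y$, obtaining a tuple $\mathbf{d}$, and choose $\mathbf{n}$ so that part (2) of that
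  lemma holds for all the $b_{y,p}$ at once. Let $y \in Y$ and $z \in Y^+$, and let $\sigma$ be a non-empty path of $M_Y$
  that starts at $p$ and has $\mathbf{d}(\sigma) \geq \mathbf{n}$. Then $[\sigma] = b_{y,p}[\sigma']$ for some path
  $\sigma'$ of $M_Y$, which also starts at $p$. If $z'$ is the label of $\sigma'$, then
  \[
    [\sigma]M(z) = b_{y,p}e_{pp}[\sigma']M(z) \leq B(y)M(z'z) \sim B(y)M(z).
  \]
  This is (R2), so $\ida = \ida_{\mathbf{n}}(M_Y)$ has a reservoir.

  By part (1) of Lemma~\ref{lem:cone}, the degree-zero part of any restriction of $M_Y$, with respect to any $d_j$, has
  rank less than $r$. It is therefore tame by \eqref{eq:hyp}. Proposition~\ref{prop:chain}, applied to $M_Y$ and
  $\sim^{\ida}$, shows that $M_Y$ is finite modulo $\sim^{\ida}$. By Proposition~\ref{prop:reservoir}, it is finite modulo
  $\sim$.
\end{proof}

\section{The Burnside problem}
\label{sec:main}

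\subsection{Finiteness of periodic matrix semigroups}

\begin{theorem}
  \label{thm:tame}
  Every counter representation is tame.
\end{theorem}

\begin{proof}
  We use induction on the rank $r$, so that \eqref{eq:hyp} holds; it is vacuous when $r = 0$. Let $M$ have rank at most
  $r$ and be periodic modulo $\sim$. The positions of the non-zero entries of $M(w)$ define a morphism from $X^+$ to the
  finite semigroup of binary relations on $V$. By Lemma~\ref{lem:brown}, after replacing $M$ by a restriction we may assume
  that this relation is the same for all $w \in X^+$. It is then transitive.

  Partition $V$ into strongly connected components. The diagonal block of $M$ on a component is a counter representation
  of rank at most $r$, and it is either full or a $1 \times 1$ zero block. In either case it is tame, by
  Proposition~\ref{prop:full}. Give degree $1$ to the edges between different components, and degree $0$ to all other
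  edges. The degree-zero part $M^0$ is the direct sum of the diagonal blocks.

  We check that $M^0$ is tame. For a component $W$, the matrix $e_W = \sum_{p \in W} e_{pp}$ is a central idempotent of
  $\Lambda(M^0)$. If $M^0$ is periodic modulo some congruence, then so is each block $w \mapsto e_WM^0(w)$. Each block is
  then finite modulo that congruence, and hence so is their sum. The same argument applies to the degree-zero part of
  every restriction of $M$.

  No path has degree $|V|$ or more. So Proposition~\ref{prop:chain} applies with this single degree function and
  $\mathbf{n} = (|V|)$, and shows that $M$ is finite modulo $\sim$.
\end{proof}

\begin{theorem}
  \label{thm:main}
  Let $S$ be a commutative semiring and $n \in \nset$. Every finitely generated periodic subsemigroup of $\mat{n}{S}$ is
  finite.
\end{theorem}

\begin{proof}
  Let the generators be $A_x$ for $x \in X$, and put $V = \{1, \ldots, n\}$. Let $\Gamma$ be the free abelian group on
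  symbols $\alpha_{x,p,q}$, for $x \in X$ and $p, q \in V$, and define $M$ by $M(x)_{pq} = \alpha_{x,p,q}$. The entries of
  the matrices in $\Lambda(M)$ are polynomials in these symbols with coefficients in $\nset_0$. Since $S$ is commutative,
  the substitution $\alpha_{x,p,q} \mapsto (A_x)_{pq}$ defines a semiring morphism $\Lambda(M) \to \mat{n}{S}$. Let $\sim$
  be its kernel. The given semigroup is isomorphic to the image of $M(X^+)$ modulo $\sim$, and so is finite by
  Theorem~\ref{thm:tame}.
\end{proof}

\subsection{Consequences for representations}

Theorem~\ref{thm:main} applies, for example, to the semirings of finite or semilinear subsets of $\zset^k$, to the
semiring of convex polytopes under convex hull and Minkowski sum, and to the semiring of ideals of a commutative ring.
It also gives an obstruction to faithful representations which, like the constructions of \cite{cjkm}, does not depend
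on the choice of semiring.

\begin{corollary}
  A semigroup or group containing an infinite finitely generated periodic subsemigroup has no faithful
  finite-dimensional representation over any commutative semiring.
\end{corollary}

\begin{corollary}
  Let $S$ be a commutative semiring with computable operations and decidable equality. If it is decidable whether a
  single matrix over $S$ has finitely many distinct powers, then it is decidable whether a finite set of matrices over $S$
  generates a finite semigroup.
\end{corollary}

\begin{proof}
  List the products of the generators by increasing length, and test the powers of each. Stop if some length yields no
  new matrix, or if a product with infinitely many powers is found. By Theorem~\ref{thm:main}, one of these must happen.
\end{proof}

\begin{remark}
  For rings, it is enough to satisfy the identities of a matrix ring, by Lemma~\ref{lem:pi}. The corresponding statement
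  for semirings is false. For $x \in X = \{1,2,3\}$, put
  \[
    M(x) = \begin{bmatrix} 4 & x \\ 0 & 1 \end{bmatrix} \in \mat{2}{\nset_0}.
  \]
  The base-$4$ digits of the top right entry of $M(w)$ determine $w$. Let $\Sigma$ be the semiring of sums of matrices
  $M(w)$ with $w \in X^*$, and note that the bottom right entry of such a sum is its number of summands. Collapse to a
  single point all the elements of $\Sigma$ other than $0$ and the $M(w)$ with $w$ square-free. This defines a congruence.
  The quotient satisfies every semiring identity of $\mat{2}{\nset_0}$, and the images of the three generators generate a
  periodic semigroup. This semigroup is infinite, since there are infinitely many square-free words on three letters
  \cite{morse_hedlund}. So it is essential in Theorem~\ref{thm:tame} that the congruence is defined on all of $\Lambda(M)$,
  which contains the individual path matrices.
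\end{remark}

\begin{remark}
  Our proof gives no explicit bound on the size of the semigroup, nor on the length of the products whose periodicity
  must be tested. Over the rational numbers such bounds underlie the algorithms of \cite{jacob,mandel_simon}. We do not
  know whether, over all commutative semirings, it suffices to test products of length bounded in terms of the dimension
  and the number of generators.
\end{remark}

\end{document}
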